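\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\thrd}{\cdots}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the subdivision bound\\ in the Robber Locating game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Robber Locating game a cop tries to determine the position of an invisible moving robber on a graph, making one distance probe in each round. Haslegrave, Johnson and Koch proved that if $G$ is a connected graph with $n\geqslant 23$ vertices and $m\geqslant n/2$, then the cop wins on the subdivision $G^{1/m}$, in which every edge of $G$ becomes a path of length $m$. Their argument goes through maximal matchings and relies on separate theorems for complete and complete bipartite graphs. We give a short self-contained proof which treats all graphs alike: the cop repeatedly decreases $\abs{S}+\abs{N[S]}$, where $S$ is a set of vertices of $G$ known to contain the robber. The proof works for all $n\geqslant 13$.
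\end{abstract}

\section{Introduction}

Games in which one player hunts another on a graph go back to the search problem of Parsons \cite{Par76}, where the target is invisible, and to the Cops and Robbers game of Quilliot \cite{Qui78} and of Nowakowski and Winkler \cite{NW83}, where he is always in view. Between these extremes lie games in which the searcher is told only distances. For a stationary target this leads to the metric dimension, due to Slater \cite{Sla75} and to Harary and Melter \cite{HM76}. Seager \cite{Sea12} allowed the target to move, and we study the form of her game used by Carraher, Choi, Delcourt, Erickson and West \cite{CCDEW}.

The Robber Locating game is played on a finite connected graph by a cop (she) and a robber (he). The robber starts at a vertex unknown to the cop. In every round he first stays still or moves along an edge; she then probes a vertex of her choice and is told its distance from him. She wins as soon as the answers so far determine his current position. The graph is \textit{locatable} if some strategy wins for her within a bounded number of rounds, however he moves.

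Let $G$ have $n$ vertices, and let $G^{1/m}$ be the result of subdividing every edge of $G$ into a path of length $m$. Carraher et al.\ \cite{CCDEW} showed that $G^{1/m}$ is locatable when $m\geqslant n$. Haslegrave, Johnson and Koch \cite{HJKa} found that for complete graphs with $n\geqslant 11$ the exact condition is $m\geqslant n/2$, and then proved that $m\geqslant n/2$ suffices for every connected graph with $n\geqslant 23$ (\cite{HJKb}, Theorem 7). They later bounded the required value of $m$ in terms of the number of simultaneous probes needed to win on $G$ itself \cite{HJKc}, but that bound does not imply this one.

The proof in \cite{HJKb} has three parts. A strategy built from four lemmas and a further case analysis wins when $m\geqslant 12$ and $G$ has a maximal matching with fewer than $m$ edges. A structural lemma, which is also a theorem of Sumner \cite{Sum79}, shows that the only graphs left over are $K_{2m}$ and $K_{m,m}$. These are then covered by two theorems from \cite{HJKa}.

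In this paper we prove the bound $m\geqslant n/2$ directly, for all $n\geqslant 13$, using no matchings and quoting no earlier results. Several ingredients are borrowed. Probing the original vertices of $G$ one at a time goes back to \cite{CCDEW}. From \cite{HJKa,HJKb} we take the plan of making progress between the robber's visits to these vertices, and the idea of testing two of them at once by probing midway between them. Probes just off the middle of a path, or two steps from its end, appear in \cite{HJKb}, and Case~1 of our Lemma~\ref{known} is Lemma~2 of that paper with a count added. Our contribution is a single numerical measure of progress, together with the observation that the cop can afford to identify one end of the robber's path before testing any pairs for the other end. Once that end is known, the answers to her probes follow from a simple formula. We do not reprove the matching bound of \cite{HJKb}, which is stronger for graphs with a small maximal matching.

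\section{Subdivisions and closed neighbourhoods}

Throughout this section $G$ is a connected graph with $n$ vertices, $n\leqslant 2m$ and $m\geqslant 7$. As in \cite{HJKb}, the vertices of $G$ are the \textit{branch vertices} of $G^{1/m}$, and the path which replaces an edge $uv$ is the \textit{thread} $u\thrd v$. Its \textit{ends} are $u$ and $v$, and its other vertices are \textit{inside} it. Neighbours and independent sets always refer to $G$, while distances $d(\cdot,\cdot)$ are measured in $G^{1/m}$. We write $r$ for the robber's position at the latest probe, and $h$ for the distance from $r$ to the nearest branch vertex.

Say that the robber is \textit{confined} to a set $S$ of branch vertices if the cop knows that $r\in S$. The \textit{weight} of $S$ is
\[w(S)=\abs{S}+\abs{N[S]},\]
where $N[S]$ consists of $S$ and all its neighbours. A proper subset of $S$ has smaller weight than $S$.

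\begin{thm}\label{reduce}If the robber is confined to a set $S$ with $\abs{S}\geqslant 2$, then within $2n$ probes the cop can either win or confine him to a set $S'$ with $w(S')<w(S)$.
\end{thm}

The strategy has two stages. The cop first goes through $S$ until she knows one end of the robber's thread. She then goes through the set $C$ of candidates for the other end, two at a time for as long as $C$ contains an edge. If $k$ bounds the robber's distance from the known end, each of these double tests leaves $\abs{C}+2k$ unchanged. At worst the first stage ends with $k$ about $\abs{S}$ and $\abs{C}$ about $\abs{N[S]}-\abs{S}$, which explains the choice of weight.

We shall use two elementary facts about probes.
\begin{enumerate}[(P1)]
\item Probing a branch vertex $b$ gives an answer congruent to $\pm h$ mod $m$, and so reveals $h$. If the robber is inside a thread, the answer is less than $m$ exactly when $b$ is an end of that thread. If the cop already knows which thread he is inside, she wins by probing one of its ends, since one move cannot take him beyond an end.
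\item For an edge $uv$, the \textit{$(u,v)$-probe} is the probe at the vertex of $u\thrd v$ two steps from $u$. Its answer is congruent to $\pm2\pm h$ mod $m$. Provided $h\leqslant 2$, this is $\pm 2$ mod $m$ exactly when $h=0$, because $m\geqslant 7$. In that event the answer is $2$ if $r=u$, is $m-2$ if $r=v$, and is at least $m+2$ otherwise.
\end{enumerate}

We begin with the second stage. Note that hypothesis (ii) below follows from (i) whenever the cop knows $h$.

\begin{lem}\label{known}Let $x\in V(G)$, $C\subseteq V(G)$ and $1\leqslant k\leqslant m-1$. Suppose that
\begin{enumerate}[(i)]
\item the cop knows that the robber is inside $x\thrd y$ for some $y\in C$, at some distance $s\leqslant k$ from $x$; and
\item she knows that $s\geqslant 2$, or she knows that $h=1$.
\end{enumerate}
Then within $\abs{C}+1$ probes she can either win or confine him to a set $S'\subseteq C$ with $w(S')\leqslant\abs{C}+2k+1$.
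\end{lem}

\begin{proof}
We use induction on $\abs{C}$, and may assume that every vertex of $C$ is a neighbour of $x$. Each probe below reveals whether the robber is at a branch vertex, and the strategy ends if he is. So he stays on the thread $x\thrd y$. Letting $s$ denote his current distance from $x$, we have $h=\min(s,m-s)$ and, for $b\in C$,
\begin{equation}\label{dist}
d(b,r)=\begin{cases}
m-s&\text{if }b=y,\\
m+h&\text{if }by\in E(G),\\
m+s&\text{otherwise.}
\end{cases}
\end{equation}

\medskip\noindent\textit{Case 1: $C$ is independent.} (This includes the case $\abs{C}=1$.) The cop probes the vertices of $C$ one by one. By \eqref{dist}, an answer of at most $m$ locates the robber, an answer of $2m$ means that he is at $y$, and any other answer means that he is still inside the thread. So she wins by the time she probes $y$, unless an earlier probe, say the $a$th, returns $2m$. In that case $a\geqslant m-k$, and he is confined to the set $S'$ of unprobed vertices of $C$. The $a$ probed vertices lie outside $N[S']$, so
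\[w(S')\leqslant(\abs{C}-a)+(2m-a)\leqslant\abs{C}+2k.\]

\medskip\noindent\textit{Case 2: $C$ is not independent and $k=m-1$.} Choose $b\in C$ and put $C'=C\setminus\{b\}$. As $w(C')\leqslant\abs{C}-1+2m=\abs{C}+2k+1$, it is enough to confine the robber to $C'$. By induction it is also enough to obtain (i) and (ii) for $C'$ with one probe.

If the cop knows that $s\geqslant 2$, she probes $b$. The robber cannot have reached $x$, so she locates him if $y=b$. Otherwise she learns that $y\in C'$ and learns $h$, which achieves one of the two aims.

If instead she knows that $h=1$, she makes the $(b,x)$-probe. If he is now at a branch vertex, then by (P2) she wins or confines him to $C'$. Suppose he is not. If $y=b$, the answer is less than $m-2$. If $y\neq b$, it is $\min(d(b,r)+2,\,s+m-2)$, which equals $m-1$ for $s=1$ and is at least $m$ for $s\geqslant 2$. So either she learns his thread and wins with the next probe, or (i) and (ii) hold for $C'$.

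\medskip\noindent\textit{Case 3: $C$ contains an edge $uv$ and $k\leqslant m-2$.} Put $C'=C\setminus\{u,v\}$. By induction it is enough either to win within three probes, or to obtain (i) and (ii) for $C'$ and $k+1$ within two. Since $s\leqslant m-2$, by (ii) the cop knows whether $s=1$. Set
\[\delta=\begin{cases}
0&\text{if $m$ is even,}\\
1&\text{if $m$ is odd and $s\geqslant 2$,}\\
3&\text{if $m$ is odd and $s=1$.}
\end{cases}\]
The robber moves, after which $s\leqslant k+1\leqslant m-1$. The cop probes the vertex of $u\thrd v$ at distance $j=(m-\delta)/2$ from $u$, and subtracts $m+j$ from the answer to get $D=\min(d(u,r),\,d(v,r)+\delta)-m$. By \eqref{dist},
\begin{equation}\label{test}
\begin{cases}
D=-s&\text{if }y=u,\\
D=\min(h,\delta-s)\leqslant\delta/2&\text{if }y=v,\\
h\leqslant D\leqslant s&\text{if }y\in C'.
\end{cases}
\end{equation}
He can be at $x$ only if $s$ was $1$ before his move. In that situation $h=s\leqslant 2$ and $\delta\in\{0,3\}$, so $D=0$ exactly when he is at $x$, and then she wins. We may therefore assume that she knows he is still inside the thread. There are three possibilities.
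\begin{enumerate}[(a)]
\item $D>\delta/2$. By \eqref{test} we have $y\in C'$, with $h=1$ if $D=1$ and $s\geqslant 2$ if $D\geqslant 2$, as required.
\item $0<D\leqslant\delta/2$. Then $\delta=3$, $D=1$ and $h=s\leqslant 2$, so either $y=v$, or $y\in C'$ and $s=1$. She probes $v$ next. An answer of at most $m$ locates him. A larger answer shows that $y\in C'$ and gives the new value of $s$, which is $1$ or $2$ and so at most $k+1$, as required.
\item $D\leqslant 0$. Then $y\in\{u,v\}$, and she probes $u$ next. An answer below $m$ locates him. An answer above $m$ shows that he is inside $x\thrd v$, and she wins with one more probe. If the answer is $m$, he has just moved to $x$ or to $v$. By \eqref{test} the former requires $D\geqslant -1$ and the latter $D\leqslant\delta-(m-1)\leqslant -3$, so again she wins.\qedhere
\end{enumerate}
\end{proof}

It remains to carry out the first stage.

\begin{proof}[Proof of Theorem~\ref{reduce}]
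Write $N=N[S]$ and $S=\{v_1,\ldots,v_q\}$, so that $w(S)=\abs{N}+q$. If $S$ is not independent, choose the labels so that $v_1v_q$ is an edge. Let $x\in S$ be the robber's present, unknown, position. The cop will probe $v_1,v_2,\ldots$ in order. The $t$th probe tells her
\begin{equation}\label{info}
\text{the value of $h$ and the value of $\min(d(v_t,r),m)$,}
\end{equation}
and she will use nothing more from it.

If $S$ is not independent she makes one change, replacing the probe at $v_1$ by the $(v_1,v_q)$-probe. If the robber has stayed at $x$, then by (P2) she wins or confines him to $S\setminus\{v_1\}$. Otherwise he has taken one step along a thread $x\thrd y$. If this thread joins $v_1$ and $v_q$, the answer is $1$ or $m-3$. For any other thread it is $3$ if $x=v_1$, is $m-1$ if $x=v_q$, is $m+1$ if $y=v_1$, and is at least $m+3$ otherwise. These values are distinct, since $m\geqslant 7$. So the answers $1$ and $m-3$ locate him. After $3$ or $m-1$ she knows $x$, and Lemma~\ref{known} with $C=N\setminus\{v_1,v_q\}$ and $k=1$ gives a win or a set $S'$ with $w(S')\leqslant\abs{N}+1<w(S)$. We may thus assume that the answer is at least $m+1$. It then supplies \eqref{info} for $t=1$, and also shows that $x\notin\{v_1,v_q\}$.

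In all cases, then, $x\in\{v_1,\ldots,v_p\}$, where $p=q$ if $S$ is independent and $p=q-1$ if not; note that $p\geqslant 2$. The cop stops at the first $t\geqslant 1$ for which $h=0$, or $d(v_t,r)<m$, or $t=p-1$. Up to this point the robber has kept to one thread $x\thrd y$. Both its ends lie in $N$, and neither is among $v_1,\ldots,v_{t-1}$. Put $T=\{v_1,\ldots,v_t\}$.

Suppose first that $h=0$. If $r=v_t$ she has won, so assume $r\notin T$. If $t<m$ then he cannot have reached $y$, and she takes $S'=S\setminus T$. If $t\geqslant m$ she takes $S'=N\setminus T$, for which
\[w(S')\leqslant\abs{N}-t+2m\leqslant\abs{N}+t<w(S).\]

Suppose next that $h>0$ and $t<d(v_t,r)<m$. Then $v_t$ is an end of his thread but is too far from him to be $x$, so the other end lies in $S\setminus T$. Applying Lemma~\ref{known} to the end $v_t$, with $C=S\setminus T$ and $k=m-1$, she wins or confines him to a proper subset of $S$.

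Otherwise $h>0$, and either $v_t$ is an end of his thread within distance $t$ of him, or no vertex of $T$ is an end, in which case $t=p-1$ and $x=v_p$. Either way she knows an end which belongs to $S$ and is within distance $k=\min(t,m-1)$ of him, and she applies Lemma~\ref{known} to that end. If $S$ is independent, she can take $C=N\setminus S$, and $t\leqslant q-1$. If not, she can take $C=N\setminus T$, and $t\leqslant q-2$. In both cases $\abs{C}+2t\leqslant\abs{N}+q-2$, so she wins or confines him to a set $S'$ with
\[w(S')\leqslant\abs{C}+2t+1\leqslant w(S)-1.\]

She makes at most $n-1$ probes in the first stage and at most $n$ in Lemma~\ref{known}, which gives the stated bound on the number of probes.
\end{proof}

\section{Repeated reductions}

The main theorem of \cite{HJKb} now follows, with $13$ in place of $23$.

\begin{thm}\label{main}If $G$ is a connected graph with $n\geqslant 13$ vertices and $m\geqslant n/2$, then $G^{1/m}$ is locatable.
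\end{thm}

\begin{proof}
As $m$ is an integer, $m\geqslant 7$. The cop starts by probing each branch vertex once, stopping if she finds that $h=0$. If this never happens, the robber has stayed inside one thread; by (P1) she has found both its ends, and she wins with the next probe. Otherwise he is confined to $V(G)$, which has weight $2n$, and she applies Theorem~\ref{reduce} repeatedly. The weight is a positive integer and decreases every time, so after fewer than $2n$ applications she has either won or confined him to a single vertex, which is also a win. In total she uses $O(n^2)$ probes.
\end{proof}

The hypothesis $n\geqslant 13$ was used only to ensure $m\geqslant 7$. Since $K_{10}^{1/5}$ is not locatable \cite{HJKa}, it cannot be weakened beyond $n\geqslant 11$; our argument does not cover the remaining cases, in which $m=6$ and $n\in\{11,12\}$.

\end{document}
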